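\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[letterpaper,total={6in,9in}]{geometry}
\usepackage[sc,small]{titlesec}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\etal}{\emph{et al.}}
\newcommand{\x}{\mathsf{x}}
\newcommand{\y}{\mathsf{y}}

\title{\MakeUppercase{Column Planarity from Nested Regions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dujmovi\'c [J. Graph Algorithms Appl. 21(1): 121--134 (2017)] proved that
every $n$-vertex planar graph has a strongly column planar set of at least
$\sqrt{n/2}$ vertices. This note gives a short proof that assumes only the
basic properties of Schnyder woods. It consists of one explicit drawing and
one use of the pigeonhole principle. A slightly more careful count raises
the bound to $\sqrt{2n/3}$.
\end{abstract}

\section{Introduction}

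A \emph{straight-line crossing-free drawing} of a graph represents vertices
by distinct points and edges by segments, so that no edge passes through a
vertex and two edges meet only at a shared end. A set $A$ of vertices of a
planar graph $G$ is \emph{strongly column planar}, or \emph{free}, if it can
be ordered so that every placement of $A$ with strictly increasing
$\x$-coordinates, and arbitrary $\y$-coordinates, extends to such a drawing
of $G$.

Dujmovi\'c~\cite{D} showed that an $n$-vertex planar graph always has a
strongly column planar set of size at least $\sqrt{n/2}$, and that any given
vertex set $S$ contains one of size at least $\sqrt{|S|/3}$. Her proof finds
a large chain or a large antichain in the \emph{frame}, a partial order
derived from a canonical ordering, and each outcome has its own drawing
lemma. Chains are drawn by the untangling construction of
Goaoc~\etal~\cite{Goaoc}. Antichains are drawn by that of
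Bose~\etal~\cite{Bose}, which rests on the Hong--Nagamochi theorem on
drawings inside star-shaped polygons. A more general route is now available,
and is surveyed by Dujmovi\'c and Morin~\cite{DM}: it is enough to pass a
suitable closed curve through the vertices. The geometry is then supplied by
two substantial theorems. The first~\cite{DaLozzo} makes the vertices
collinear, using Tutte's embedding theorem and the Pach--T\'oth
straightening theorem. The second~\cite{DFGMR} says that collinear sets are
free.

The proof below uses none of these results. It treats three symmetric
partial orders, one of which must have a long chain, so only one kind of
set has to be drawn. The drawing itself is given by a formula.

Let $T$ be a plane triangulation with $N\ge4$ vertices and outer vertices
$r_1,r_2,r_3$. The other vertices are \emph{inner}. Schnyder~\cite{Schnyder}
showed that $T$ has what is now called a \emph{Schnyder wood}. It gives each
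inner vertex $v$ three neighbours $p_1(v),p_2(v),p_3(v)$, its
\emph{parents}, with the following standard properties. The first two are
from~\cite{Schnyder}. The third is the correspondence between Schnyder woods
and the canonical orderings of de~Fraysseix~\etal~\cite{dFPP};
see~\cite{dFOM} or \cite[Lemma~2.1]{Alam}.

\begin{enumerate}[label=(S\arabic*)]
\item Starting at an inner vertex $v$ and applying $p_i$ repeatedly gives a
path $P_i(v)$ through inner vertices to $r_i$. Any two of these three paths
share only $v$, so they cut the outer triangle into three closed regions.
The region opposite $r_i$, bounded by an outer edge and the two paths other
than $P_i(v)$, is denoted $R_i(v)$.

\item If $u\ne v$ are inner vertices and $u\in R_i(v)$, then
$R_i(u)\subsetneq R_i(v)$.

\item The vertices have a \emph{canonical ordering}
$v_1=r_1,\ v_2=r_2,\ v_3,\dots,v_N=r_3$, with associated paths
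$C_2,\dots,C_N$ from $r_1$ to $r_2$, as follows. The path $C_2$ is the edge
$r_1r_2$. For $m\ge3$, the earlier neighbours of $v_m$ form a subpath
$w_0\dots w_d$ of $C_{m-1}$ with $d\ge1$, and replacing this subpath by
$w_0v_mw_d$ gives $C_m$. If $v_m$ is inner, then $w_0=p_1(v_m)$ and
$w_d=p_2(v_m)$. Such an ordering also exists after any cyclic shift of the
indices of the $r_i$ and $p_i$.
\end{enumerate}
We call the subpath $w_0\dots w_d$ the \emph{base} of $v_m$.

For inner vertices $u$ and $v$, write $u\prec_i v$ if $u$ lies in the
interior of $R_i(v)$. By (S2), this is a strict partial order. Moreover,
\begin{equation}\label{eq:path}
\text{if an inner vertex $u\ne v$ lies on $P_i(v)$, then $v\prec_i u$.}
\end{equation}
Indeed, for both $j\ne i$ we have $u\in R_j(v)$, and hence $v\notin R_j(u)$
by (S2).

Everything follows from two lemmas, which are proved in
Section~\ref{sec:cp}.

\begin{lem}\label{lem:draw}
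Every chain in one of the orders $\prec_1,\prec_2,\prec_3$ is strongly
column planar in $T$.
\end{lem}

\begin{lem}\label{lem:count}
Let $S$ be a set of inner vertices that contains no chain of more than $k$
vertices in any of the three orders. Then there is a map
$h\colon S\to\{0,\dots,k-1\}^3$ such that, for distinct $u,v\in S$, if
$h(u)-h(v)$ has no negative entry, then it has exactly one positive entry.
\end{lem}

In substance, the statement of Lemma~\ref{lem:draw} is the antichain lemma
of Bose~\etal~\cite{Bose} (see \cite[Lemma~2]{D}), whose nested ``roofs''
bound the regions $R_3(v)$. What we add is a direct proof, and the fact that
this lemma alone suffices. Three orders derived from a Schnyder wood were
used by Di~Giacomo~\etal~\cite{DLM} to place $n^{1/3}$ vertices on a
one-sided convex point set, and by Fiorini~\etal~\cite{Fiorini} to find
rooted $K_{2,t}$ minors. Step~1 below parallels Claim~1 of the latter paper.
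Canonical orderings are combined with exponentially stretched coordinates
by Bannister~\etal~\cite{Bannister}. Labelling elements by chain lengths is
the idea of Seidenberg's proof~\cite{Seidenberg} of the
Erd\H{o}s--Szekeres theorem.

\section{Column Planarity}\label{sec:cp}

Column planar sets, due to Evans~\etal~\cite{Evans}, require only one good
choice of $\x$-coordinates. The next theorem therefore applies to them as
well. It contains Theorems~1 and~2 of~\cite{D}.

\begin{thm}\label{thm:main}
Every set $S$ of vertices of a planar graph $G$ has a subset of size at
least $\sqrt{|S|/2}$ that is strongly column planar in $G$. In particular,
if $G$ has $n$ vertices, it has such a set of size at least $\sqrt{n/2}$.
\end{thm}

\begin{proof}
Assume $S\neq\emptyset$. Embed $G$, surround it by a new triangle, and add
edges to obtain a plane triangulation $T$ in which all vertices of $G$ are
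inner. Let $k$ be the largest size of a chain in $S$ in any of the three
orders, and take $h=(h_1,h_2,h_3)$ from Lemma~\ref{lem:count}.

The pairs $(h_1(v)-h_2(v),\,h_3(v))$, for $v\in S$, are all different.
Otherwise two distinct vertices would satisfy $h(u)-h(v)=(c,c,0)$ with
$c\ge0$, and this vector has zero or two positive entries. Hence
$|S|\le(2k-1)k\le2k^2$. By Lemma~\ref{lem:draw}, a chain of size $k$ in $S$
is strongly column planar in $T$, and so also in $G$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Let $h_i(v)$ be the largest size of a $\prec_i$-chain of vertices of $S$ in
the interior of $R_i(v)$. Since $v$ extends any such chain,
$0\le h_i(v)\le k-1$. By (S2), $u\in R_i(v)$ implies $h_i(u)\le h_i(v)$, and
the inequality is strict if $u\prec_i v$.

Suppose that $u\ne v$ and that $h(u)-h(v)$ has no negative entry. Then $u$
is interior to none of the three regions of $v$, so it lies on some
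$P_i(v)$. By \eqref{eq:path}, the $i$-th entry is positive. The other two
entries are not, because $u\in R_j(v)$ for both $j\ne i$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:draw}]
By symmetry we may take a chain $A$ in $\prec_3$. Order it by the canonical
ordering in (S3). It is convenient to exchange the two axes. We are thus
given points for $A$ whose $\y$-coordinates increase along the canonical
ordering and whose $\x$-coordinates are arbitrary.

\medskip\noindent\emph{Step 1: left and right.}
For $i=1,2$, let $U_i$ be the set of all vertices of the paths $P_i(a)-a$,
$a\in A$. We claim that $U_1$, $A$ and $U_2$ are pairwise disjoint. By (S1)
it suffices to show that $P_1(a)$ and $P_2(b)$ are disjoint for distinct
$a,b\in A$. Suppose that they share a vertex $w$, which is necessarily
inner. Say $a\prec_3 b$; the other case is symmetric. By \eqref{eq:path}, or
because $a=w$, we have $a\in R_1(w)$. Also $w\in P_2(b)\subseteq R_1(b)$.
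Now (S2) gives $a\in R_1(b)$, although $a$ is interior to $R_3(b)$. This
contradiction proves the claim.

\medskip\noindent\emph{Step 2: labels.}
We choose real numbers $s(v)$, for $v\in V(T)$, such that
\begin{enumerate}[label=(\alph*),noitemsep]
\item $s$ is strictly increasing along each path $C_m$;
\item $|s(v)|<\max\{|s(u)|,|s(w)|\}$ whenever $uw$ is an edge of the base
of $v$;
\item $s$ is negative on $U_1$, zero on $A$, and positive on $U_2$.
\end{enumerate}
Put $s(r_1)=-1$ and $s(r_2)=1$, and continue in the canonical ordering. Let
the next vertex $v$ have base $w_0\dots w_d$, and let $\rho>0$ be the
minimum of $\max\{|s(u)|,|s(w)|\}$ over the edges $uw$ of this base. Any
value of $s(v)$ in the open interval
\[
 J=\bigl(s(w_0),s(w_d)\bigr)\cap(-\rho,\rho)
\]
satisfies (a) and (b). This interval is nonempty, since it contains all
numbers strictly between the two labels of an edge that attains $\rho$. If
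$v\in U_1\cup A$, then $w_0=p_1(v)\in U_1$, so the left end of $J$ is
negative. If $v\in U_2\cup A$, then $w_d=p_2(v)\in U_2$, so the right end of
$J$ is positive. Thus $J$ contains a value that also satisfies (c).

\medskip\noindent\emph{Step 3: the drawing.}
Put the vertices of $A$ at their given points. Give the remaining vertices
fixed $\y$-coordinates so that $\y$ strictly increases along the whole
canonical ordering, and let
\[
 \x(v)=\sinh\bigl(t\,s(v)\bigr)\qquad(v\notin A).
\]
We show that this drawing is crossing-free when $t$ is large. If
$\lambda>0$, then, as $t\to\infty$,
\begin{equation}\label{eq:limit}
 \frac{\x(v)}{\sinh(t\lambda)}\longrightarrow
 \begin{cases}
  \pm1&\text{if } s(v)=\pm\lambda,\\
  0&\text{if } |s(v)|<\lambda.
 \end{cases}
\end{equation}
This also holds for $v\in A$, where $s(v)=0$ and $\x(v)$ is constant. It
follows that $s(u)<s(w)$ implies $\x(u)<\x(w)$ for large $t$. By (a), every
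$C_m$ then runs strictly from left to right.

Let $uw$ be an edge of the base of $v$, with $s(u)<s(w)$. The vertex $v$ is
strictly above the line through $u$ and $w$ exactly when
\begin{equation}\label{eq:area}
 \x(w)\bigl(\y(v)-\y(u)\bigr)-\x(u)\bigl(\y(v)-\y(w)\bigr)
 +\x(v)\bigl(\y(u)-\y(w)\bigr)>0 .
\end{equation}
Divide the left side by $\sinh(t\lambda)$, where
$\lambda=\max\{|s(u)|,|s(w)|\}$, and apply \eqref{eq:limit}. The first term
tends to $\y(v)-\y(u)>0$ if $s(w)=\lambda$, and to $0$ otherwise. The second,
with its sign, tends to $\y(v)-\y(w)>0$ if $s(u)=-\lambda$, and to $0$
otherwise. At least one of these two limits is positive. The third term
tends to $0$ by (b). So we can fix $t$ such that every $C_m$ runs from left
to right and all the inequalities \eqref{eq:area} hold.

It remains to check, by induction on $m$, that the drawing induced by
$v_1,\dots,v_m$ is crossing-free and lies on or below $C_m$. This is clear
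for $m=2$. For $m\ge3$, let $v=v_m$ have base $w_0\dots w_d$. Since
$\x(w_0)<\x(v)<\x(w_d)$, a new edge $w_jv$ stays within the vertical slabs
spanned by the edges of the base. Follow it from $w_j$ to $v$. If it enters
the slab of a base edge on or above that edge, then it is strictly above
that edge in the rest of the slab, by \eqref{eq:area}. Going from slab to
slab, we see that all of $w_jv$ except $w_j$ is strictly above $C_{m-1}$.
Hence $w_jv$ meets the earlier drawing only at $w_j$. Two new edges cannot
overlap, as one would then contain the base vertex of the other. Finally,
$C_m$ lies on or above $C_{m-1}$, and the new edges lie on or below
$w_0vw_d$. This completes the induction.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete. The same two lemmas
also give a better constant, which we have not seen in the literature.

\begin{thm}\label{thm:better}
Theorem~\ref{thm:main} holds with $\sqrt{2|S|/3}$ in place of
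$\sqrt{|S|/2}$.
\end{thm}

\begin{proof}
With $k$ and $h$ as before, we show that $|S|\le3k^2/2$. Note that $h$ is
injective by Lemma~\ref{lem:count}. Partition the grid $\{0,\dots,k-1\}^3$
into the surfaces of concentric cubes of side lengths $k-1,k-3,\dots$.
Consider one cube of side $\ell\ge1$, translated to $\{0,\dots,\ell\}^3$.
Its \emph{rim} consists of the $6\ell$ points that have both $0$ and $\ell$
among their coordinates.

Send each surface point to the rim as follows. Rim points stay in place. For
any other point with a coordinate $0$, raise the remaining two coordinates
at the same rate until one reaches $\ell$. For any other point with a
coordinate $\ell$, lower the remaining two at the same rate until one
reaches $0$.

If some point is raised to $e$, then $e$ has just one coordinate $0$, so $e$
determines the direction of the move. The same is true of lowering. The
points sent to $e$ therefore have the form $e-\alpha f$ or $e+\beta g$, with
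$\alpha,\beta\ge0$ and with $f,g\in\{(1,1,0),(1,0,1),(0,1,1)\}$ depending
only on $e$. Any two of them differ by a nonnegative vector with at least
two positive entries, so by Lemma~\ref{lem:count} at most one is in $h(S)$.
Thus the surface contains at most $6\ell$ points of $h(S)$. Summing over
$\ell$ gives $3k^2/2$ for even $k$. For odd $k$, counting the centre of the
grid as well, it gives $3(k^2-1)/2+1$.
\end{proof}

\section{Universal Point Subsets and Simultaneous Embeddings}

The reductions in~\cite{D} pass the new constant on to Theorems~3 and~4 of
that paper. We include them for completeness. A point set $P$ is a
\emph{universal point subset}~\cite{Angelini} for the $n$-vertex planar
graphs if each of these graphs has a straight-line crossing-free drawing
with a vertex at every point of $P$.

\begin{thm}\label{thm:app}
Let $k\le\sqrt{2n/3}$.
\begin{enumerate}[label=\textup{(\alph*)},noitemsep]
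\item Any $k$ points in the plane form a universal point subset for the
$n$-vertex planar graphs.
\item Any two planar graphs, with $n$ and $k$ vertices, have straight-line
crossing-free drawings whose vertices all belong to one set of $n$ points.
\end{enumerate}
\end{thm}

\begin{proof}
For (a), choose the axes so that the points have distinct $\x$-coordinates.
Assign them, from left to right, to the first $k$ vertices of the ordered
set given by Theorem~\ref{thm:better}, and place the rest of that set
further to the right. For (b), take a straight-line crossing-free drawing of
the smaller graph and apply (a) to its vertex set.
\end{proof}

The proof of \cite[Theorem~6]{D}, on partial simultaneous embeddings with
mapping, calls for a strongly column planar set inside a prescribed vertex
set. Theorem~\ref{thm:main} provides this too.

\section{Conclusion}

Nested Schnyder regions give strongly column planar sets, and one of the
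three families of regions always contains a nested sequence of length at
least $\sqrt{2n/3}$. The argument improves the constant but not the
exponent. It leaves open whether every $n$-vertex planar graph has a strongly
column planar set of size $\Omega(n^{1/2+\epsilon})$ for some fixed
$\epsilon>0$; see~\cite{DM} for this problem and the known upper bounds.

\end{document}
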